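# Cochain algebras of mapping spaces and perforated cells.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be an $n$-connected space and $K$ a simplicial finite set with the homotopy type of a finite complex of dimension at most $n$. Patras and Thomas showed that the cochain algebra of the cosimplicial space $Y^K$ is quasi-isomorphic to the singular cochain algebra of $Y^{|K|}$. We give a short and elementary proof. Removing balls from the top cells of the source gives a covering by subspaces of smaller homotopical dimension. Both cochain algebras have an acyclic Čech complex for this covering, and the theorem follows by induction. No Eilenberg-Moore theorem, triangulation or finiteness assumption on $Y$ is needed, and any commutative ring may serve as coefficients.

# Introduction.

Anderson [1] proposed to compute the cohomology of $Y^{|K|}$ from that of the cartesian powers $Y^{K_p}$. Bott and Segal [5] justified the method for finite polyhedra, by an induction resting on the convergence of the Eilenberg-Moore spectral sequence. After work of Bendersky and Gitler [4], Patras and Thomas obtained the general and multiplicative statement [13, Thm. 2]. Their proof combines the Bott-Segal theorem, a triangulation theorem for simplicial sets and a homotopy invariance lemma.

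Other approaches are known. Bousfield [6, 4.2] derives the homological statement from his convergence theory for cosimplicial spaces. Arone [2] computes the Goodwillie tower of $\Sigma^\infty Y^{|K|}$, and Podkorytov [15] identifies the chain version of Arone's model with Anderson's. Ginot, Tradler and Zeinalian [8] treat the cochains of $Y$ as an $E_\infty$-algebra. So do Ayala and Francis [3, Sect. 5], whose argument is brief once the excision theorem for factorization homology and the Eilenberg-Moore theorem are granted, and is made under finiteness assumptions on $Y$.

The proof given here quotes no convergence theorem. Its inputs are the Eilenberg-Zilber theorem, the theorem on small singular simplices and the first properties of fibrations and cell complexes. Let $X$ be a finite complex. In each top cell, choose an infinite sequence of disjoint balls, and let $X_i$ be the complement of the $i$-th open balls. Then:

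1. finite intersections of the $X_i$ have the homotopy type of complexes of smaller dimension;
2. the model has an acyclic Čech complex, because the $X_i^l$ cover $X^l$ for every $l$;
3. the cochains of the mapping space have an acyclic Čech complex, because the ways of extending a map over a hole form a connected space.

The three ingredients have antecedents. Lowering the dimension by puncturing is the induction of Goodwillie and Weiss in manifold calculus [10, proof of Thm. 2.3], which is the argument closest to ours. The covering of the powers of a space goes back to Weiss [17, 2.4]. The use of functors on finite sets follows Pirashvili [14] and Patras-Thomas [13, Lemma 2]. The estimate behind the third point is the cochain form of the connectivity of a fibrewise join, see Schwarz [16] and Goodwillie [9, Sect. 2].

What we add is to apply these ideas directly to the comparison map, with infinitely many holes at once. The Čech complexes are then acyclic, and not just highly connected. There is thus no tower to construct, no layer to identify and no vanishing line to establish for the model. All three ingredients are proved below, as is the compatibility with products.

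**Content.**

1. The model and the comparison map.
2. The convergence theorem.

# 1 The model and the comparison map.

In this section we write the algebra of [13] as a tensor product over the category of finite pointed sets. In this form it is defined for all simplicial sets, in particular for singular complexes.

## 1.1 Notations and classical facts.

We fix a commutative ring $\Bbbk$ and a pointed space $Y$. Spaces are compactly generated. The sources $X$ and $K$ are pointed, and $Y^X$ is the space of pointed maps. This includes the free case: add a disjoint base point to the source.

For a space or a simplicial set $Z$, we write $C_*(Z)$ for the normalized, unreduced chains over $\Bbbk$, and $C^*(Z)$ for their dual. The Alexander-Whitney coproduct is $AW(c)=\sum c'\otimes c''$. Signs follow the Koszul rule:
$$\langle\delta a,c\rangle=-(-1)^{|a|}\langle a,\partial c\rangle,\qquad \langle a\cup b,c\rangle=\sum(-1)^{|b||c'|}\langle a,c'\rangle\langle b,c''\rangle .$$

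We use the following classical facts.

- For a simplicial module $V$, the projection of $V_p$ onto its quotient $N_pV$ by the degenerate elements splits naturally [12, §22].

- The map $K\to \mathrm{Sing}|K|$ is a weak equivalence [12, §16]. Weak equivalences are stable under finite products and induce isomorphisms in homology and cohomology.

- If the interiors of subspaces $Z_i$ cover $Z$, then $C_*(Z)/\sum_iC_*(Z_i)$ is acyclic (small simplices, [11, Prop. 2.21]).

- The shuffle map $C_*(Z)\otimes C_*(Z')\to C_*(Z\times Z')$, $u\otimes v\mapsto u\times v$, is a natural, associative and unital chain equivalence [12, §29]. It satisfies [7, §17]
$$(\star^1)\qquad AW(u\times v)=\sum(-1)^{|u''||v'|}(u'\times v')\otimes(u''\times v'').$$

To check $(\star^1)$, view a shuffle as a lattice path and cut it at a vertex. This gives two shuffles, and the displayed sign counts the inversions between the two pieces.

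## 1.2 The algebra $A(K)$.

Let $\Gamma$ be the category of the pointed sets $\langle l\rangle=\{*,1,\dots,l\}$, $l\ge0$. We do not distinguish it from the equivalent category of all finite pointed sets. A pointed set, simplicial set or space $Z$ gives a contravariant functor $Z^\bullet:\langle l\rangle\mapsto Z^{\langle l\rangle}=Z^l$.

For functors $T$ (covariant) and $W$ (contravariant) from $\Gamma$ to $\Bbbk$-modules, put
$$T\otimes_\Gamma W=\Big(\bigoplus_l T\langle l\rangle\otimes W\langle l\rangle\Big)\Big/\big(f_*a\otimes u-a\otimes f^*u\big).$$
For complexes of functors we take the total complex, formed with direct sums. By the Yoneda lemma, for a finite pointed set $E$,
$$(\star^2)\qquad T\otimes_\Gamma\Bbbk[E^\bullet]=T(E),\qquad \Bbbk[\Gamma(E,-)]\otimes_\Gamma W=W(E).$$

**Definition 1** *For a pointed simplicial set $K$, set*
$$A(K)=C^*(Y^\bullet)\otimes_\Gamma C_*(K^\bullet),$$
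*where $a\otimes u$ has degree $|a|-|u|$, and*
$$d(a\otimes u)=\delta a\otimes u+(-1)^{|a|}a\otimes\partial u,$$
$$(a\otimes u)\cdot(b\otimes v)=(-1)^{|u||b|}\,(pr_1^*a\cup pr_2^*b)\otimes(u\times v).$$
*For a pointed space $X$, set $A(X)=A(\mathrm{Sing}\,X)$.*

Here the two factors are indexed by $\langle l\rangle$ and $\langle m\rangle$, and their product by $\langle l+m\rangle$. The cup and shuffle products are natural, associative and unital chain maps. Hence the product is well defined and $A(K)$ is a differential graded algebra.

Suppose that $K$ is a simplicial finite set, that is, each $K_p$ is finite. Let $\iota_p$ be the $p$-simplex of $K^{K_p}$ given by the identity of $K_p$. By $(\star^2)$, the map $x\mapsto x\otimes\iota_p$ is an isomorphism
$$\bigoplus_pN_pC^*(Y^K)\cong A(K),$$
where $Y^K$ is the cosimplicial space $[p]\mapsto Y^{K_p}$. Expanding $\iota_p\times\iota_q$ as a sum over the $(p,q)$-shuffles, we find that the product of $x\in C^*(Y^{K_p})$ and $y\in C^*(Y^{K_q})$ is
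$$(-1)^{p|y|}\sum_{\mu,\nu}\mathrm{sgn}(\mu,\nu)\,s_\nu x\cup s_\mu y .$$
Thus $A(K)$ is the algebra $|NC(Y^K)|^*$ of [13, 2.2], with the Koszul signs written out and with normalized singular cochains. Unnormalized cochains are treated in 2.5.

## 1.3 The comparison map.

Let $e:X^l\times Y^X\to Y^l$ be the evaluation. It is natural in $\langle l\rangle$, so the formula
$$(\star^3)\qquad\langle\phi_X(a\otimes u),c\rangle=\langle a,e_*(u\times c)\rangle,\qquad c\in C_*(Y^X),$$
defines a map $\phi_X:A(X)\to C^*(Y^X)$, natural in $X$. We write $\phi_K$ for the composite $A(K)\to A(|K|)\to C^*(Y^{|K|})$.

On $x\otimes\iota_p$, the map $\phi_K$ pulls $x$ back along $\Delta^p\times Y^{|K|}\to Y^{K_p}$ and takes the slant product with the fundamental simplex. It is therefore the map $\phi$ of [4, 13].

**Proposition 1** *The map $\phi_X$ is a homomorphism of differential graded algebras.*

**Proof.** It preserves units, and it is a chain map because the right side of $(\star^3)$ is a chain map in $a\otimes u\otimes c$.

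Let $\pi_1,\pi_2$ be the projections of $X^l\times X^m\times Y^X$ onto $X^l\times Y^X$ and $X^m\times Y^X$. Expand $AW(u\times v\times c)$ by $(\star^1)$ and apply $\pi_{1*}\otimes\pi_{2*}$. A point has no normalized chains of positive degree, so only the terms with $|v'|=|u''|=0$ survive:
$$(\pi_{1*}\otimes\pi_{2*})AW(u\times v\times c)=\sum(-1)^{|v||c'|}(u\times c')\otimes(v\times c'').$$
Since $e^*(pr_1^*a\cup pr_2^*b)=\pi_1^*e^*a\cup\pi_2^*e^*b$, the value of $\phi_X((a\otimes u)\cdot(b\otimes v))$ on $c$ is
$$\sum(-1)^{|u||b|+|v||c'|+|b|(|u|+|c'|)}\langle a,e_*(u\times c')\rangle\,\langle b,e_*(v\times c'')\rangle .$$
The sign equals $(-1)^{(|b|-|v|)|c'|}$, so this is the value of $\phi_X(a\otimes u)\cup\phi_X(b\otimes v)$ on $c$. $\diamond$

# 2 The convergence theorem.

We state the theorem, prove one acyclicity property for each side of $\phi$, and conclude by induction on the dimension.

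## 2.1 Statement and Čech complexes.

**Theorem 1** *Let $Y$ be an $n$-connected space, $n\geq0$. Let $K$ be a simplicial set such that $|K|$ is homotopy equivalent to a finite CW complex of dimension at most $n$. Then, in the free case as in the pointed case,*
$$\phi_K:A(K)\longrightarrow C^*(Y^{|K|})$$
*is a quasi-isomorphism of differential graded algebras.*

When $\Bbbk$ is a field and $K$ is a simplicial finite set, this is Theorem 2 of [13].

The proof uses the following construction. Let $I$ be a subset of $\mathbf N=\{1,2,\dots\}$. Suppose given cochain complexes $M_S$, for all finite $S\subset I$ including $\emptyset$, and compatible maps $M_S\to M_{S'}$ for $S'\subset S$. Their augmented *Čech complex* is
$$\check C_I(M_S)=\bigoplus_SM_S,\qquad M_S^q\ \text{ in degree }\ q-\#S .$$
On the summand $S=\{i_1<\dots<i_s\}$, the differential is $(-1)^s$ times that of $M_S$, plus the alternating sum of the maps $M_S\to M_{S-\{i_j\}}$.

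The filtration by $\#S$ is increasing and exhaustive, and starts at $0$. Since cohomology commutes with increasing unions, $\check C_I$ preserves termwise quasi-isomorphisms. For the same reason:

$(\star^4)$ if $M_S$ is acyclic for every $S\ne\emptyset$, then $M_\emptyset\to\check C_I(M_S)$ is a quasi-isomorphism.

## 2.2 Coverings and the algebra $A$.

Nothing is assumed on $Y$ in this subsection.

**Lemma 1** *Let $W=(W_0\leftarrow W_1\leftarrow\cdots)$ be a complex of contravariant functors on $\Gamma$, each of which is a direct sum of functors of the form $C_p(K^\bullet)$. If $W\langle l\rangle$ is acyclic for every $l$, then $C^*(Y^\bullet)\otimes_\Gamma W$ is acyclic.*

**Proof.** By $(\star^2)$, $T\otimes_\Gamma\Bbbk[K_p^\bullet]$ is the filtered colimit of the $T(E)$ over the finite pointed subsets $E\subset K_p$. It is therefore exact in $T$. So is its natural direct summand $T\otimes_\Gamma C_p(K^\bullet)$, and hence so is each $T\otimes_\Gamma W_j$.

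Any covariant functor $T$ fits in an exact sequence $0\to T'\to P\to T\to0$, where $P$ is a direct sum of functors $\Bbbk[\Gamma(E,-)]$. The complex $P\otimes_\Gamma W$ is acyclic by $(\star^2)$, whence
$$H_j(T\otimes_\Gamma W)\cong H_{j-1}(T'\otimes_\Gamma W).$$
These complexes vanish in negative degrees. By induction on $j$, for all $T$ at once, $T\otimes_\Gamma W$ is acyclic.

The same then holds for a bounded complex $T$ of functors, by induction on its length. Finally, $C^*(Y^\bullet)$ is the increasing union of its bounded subcomplexes $C^0\to\dots\to C^{q-1}\to\ker\delta^q$, and $\otimes_\Gamma$ commutes with colimits. $\diamond$

**Lemma 2** *1) A weak equivalence $K\to L$ induces a quasi-isomorphism $A(K)\to A(L)$.*

*2) Let $X_1,X_2,\dots$ be pointed subspaces of $X$ such that each finite subset of $X$ lies in the interior of some $X_i$. Put $X_S=\bigcap_{i\in S}X_i$ and $X_\emptyset=X$. Then $\check C_{\mathbf N}(A(X_S))$ is acyclic.*

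**Proof.** For 1), apply Lemma 1 to the cone of $C_*(K^\bullet)\to C_*(L^\bullet)$.

For 2), take for $W\langle l\rangle$ the Čech complex of the $C_*(X_S^l)$, with $C_p(X_S^l)$ in chain degree $p+\#S$. By Lemma 1 it is enough to show that it is acyclic.

Let $\sigma$ be a non-degenerate singular simplex of $X^l$. For the Čech differential, the copies of $\sigma$ span the augmented chain complex of the full simplex with vertex set $\{i:\sigma\text{ lies in }X_i^l\}$. This complex is exact unless the vertex set is empty. So the kernel of the projection
$$W\langle l\rangle\longrightarrow C_*(X^l)\Big/\sum_iC_*(X_i^l)$$
is the total complex of a first quadrant bicomplex with exact rows, and is acyclic. The target is acyclic too, since the interiors of the $X_i^l$ cover $X^l$. $\diamond$

## 2.3 Fibre products.

**Lemma 3** *Let $I=\{1,\dots,r\}$ and let $E_i\to B$, $i\in I$, be Kan fibrations with non-empty connected fibres. For $S\subset I$, let $E(S)$ be the fibre product over $B$ of the $E_i$ with $i\notin S$, so that $E(I)=B$. Then $\check C_I(C^*(E(S)))$ has no cohomology in degrees less than $r$.*

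**Proof.** For a simplicial set $L$ over $B$, put $M(L)=\check C_I(C^*(L\times_BE(S)))$. We show that $H^{<r}M(L)=0$.

Suppose first that $L$ is a vertex, with fibres $F_1,\dots,F_r$. By the Eilenberg-Zilber theorem, $M(L)$ is quasi-isomorphic to the dual of
$$\bigotimes_{i=1}^r\big(C_*(F_i)\to\Bbbk\big),$$
where $\Bbbk$ is in chain degree $-1$. Each factor is a bounded below complex of free modules without homology in degrees $\le0$. It is thus chain equivalent to a complex concentrated in degrees $\ge1$. The tensor product is then chain equivalent to a complex concentrated in degrees $\geq r$, which proves the claim for a vertex.

The claim follows for a standard simplex $\Delta[m]$, because for a fibration over $\Delta[m]$ the inclusion of a fibre is a weak equivalence.

Next let $L$ have finite dimension $m$, and argue by induction on $m$, starting from the empty set. If $L'$ is the $(m-1)$-skeleton, there is an exact sequence
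$$0\to\prod\ker\big(M(\Delta[m])\to M(\partial\Delta[m])\big)\to M(L)\to M(L')\to0,$$
with one factor for each non-degenerate $m$-simplex of $L$. The maps $M(\Delta[m])\to M(\partial\Delta[m])$ are onto. The condition $H^{<r}=0$ passes to kernels of surjections, to products and to extensions, so it holds for $M(L)$.

Finally, in degrees $\le r$ the complex $M(B)$ involves only cochains of degree $\le 2r$. In these degrees it coincides with $M$ of the $2r$-skeleton of $B$. $\diamond$

## 2.4 Proof of the theorem.

Call a pointed space $X$ *convergent* if $\phi_X$ is a quasi-isomorphism. By the first part of Lemma 2, this depends only on the pointed homotopy type of $X$, and $A(K)\to A(|K|)$ is a quasi-isomorphism. A homotopy equivalence from $|K|$ to a CW complex can be deformed to send the base point to a vertex, and is then a pointed homotopy equivalence [11, Prop. 0.19]. In view of Proposition 1, it remains to prove the following.

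**Proposition 2** *If $Y$ is $n$-connected, every finite CW complex $X$ of dimension $d\le n$, pointed at a vertex, is convergent.*

**Proof.** If $d=0$, then $\mathrm{Sing}\,X$ is a constant simplicial finite set, $A(X)=C^*(Y^X)$, and $\phi_X$ is the identity.

Let $d\ge1$ and assume the result in smaller dimensions. Parametrize the $d$-cells of $X$ by $[0,1]^d$. For each $i\in\mathbf N$, choose a closed round ball
$$D_i\subset\Big(\frac1{i+1},\frac1i\Big)\times(0,1)^{d-1}.$$
Let $X_i$ be obtained from $X$ by removing the interior of $D_i$ from every $d$-cell. Define $X_S$ as in Lemma 2.

*Step 1: $X_S$ is convergent for $S\neq\emptyset$.* Write $S=\{i_1<\dots<i_s\}$. The walls $t_1=1/i_2,\dots,t_1=1/i_s$ cut the cube into $s$ boxes, each containing one of the removed balls. Project each box, minus its open ball, radially onto its boundary. This is a deformation retraction of $X_S$ onto the union of the $(d-1)$-skeleton and the walls.

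The walls are finitely many $(d-1)$-discs attached along their boundaries (isolated points if $d=1$). Deforming their attaching maps into the $(d-2)$-skeleton does not change the pointed homotopy type [11, Prop. 0.18]. We get a finite CW complex of dimension at most $d-1$, and the induction hypothesis applies.

*Step 2: $\check C_{\mathbf N}(A(X_S))$ is acyclic.* The closed balls are disjoint, so a point of $X$ is interior to all the $X_i$ but at most one. The second part of Lemma 2 therefore applies.

*Step 3: $\check C_{\mathbf N}(C^*(Y^{X_S}))$ is acyclic.* Fix $I=\{1,\dots,r\}$ and put
$$B=Y^{X_I},\qquad E_i=Y^{X_{I-\{i\}}}.$$
The space $X_{I-\{i\}}$ is obtained from $X_I$ by attaching finitely many $d$-balls. Hence the restriction $E_i\to B$ is a Serre fibration, whose fibre over a map is the space of its extensions to these balls. This fibre is non-empty because $\pi_{d-1}Y=0$, and path connected because $\pi_dY=0$.

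Extensions to different balls are independent. So, for $S\subset I$, the space $Y^{X_S}$ is the fibre product over $B$ of the $E_i$ with $i\notin S$. Lemma 3, applied to the singular complexes, gives
$$H^{<r}\,\check C_{\{1,\dots,r\}}\big(C^*(Y^{X_S})\big)=0 .$$
The complex $\check C_{\mathbf N}(C^*(Y^{X_S}))$ is the increasing union of these complexes as $r\to\infty$, and is therefore acyclic.

*Conclusion.* Let $M_S$ be the cone of $\phi_{X_S}$. By Steps 2 and 3, $\check C_{\mathbf N}(M_S)$ is acyclic. By Step 1, $M_S$ is acyclic for $S\ne\emptyset$. By $(\star^4)$, $M_\emptyset$ is acyclic, that is, $X$ is convergent. $\diamond$

This completes the proof of Theorem 1.

## 2.5 Complements.

*Unnormalized cochains.* Write $\widehat C^*$ for all singular cochains, and put $\widehat A(K)=\widehat C^*(Y^\bullet)\otimes_\Gamma C_*(K^\bullet)$. The inclusion $C^*\subset\widehat C^*$ is a natural quasi-isomorphism of algebras. So is $A(K)\to\widehat A(K)$: filter by the chain degree $p$ and use the exactness of $-\otimes_\Gamma C_p(K^\bullet)$, shown in the proof of Lemma 1. Under the hypotheses of Theorem 1 we thus have natural quasi-isomorphisms of differential graded algebras
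$$\widehat A(K)\longleftarrow A(K)\xrightarrow{\ \phi_K\ }C^*(Y^{|K|})\longrightarrow\widehat C^*(Y^{|K|}).$$
This is the theorem for the unnormalized convention of [13].

The formula for $\phi$ itself has to be read on normalized cochains. For instance, take $K$ to be a point, in the free case, and let $x$ be a $1$-cochain on $Y$. Then $s_0x$ is zero in $N_1$, whereas the formula evaluates $x$ on constant paths.

*Group actions.* All these maps are natural in $K$. If a group acts simplicially on $K$, fixing the base point in the pointed case, they are equivariant. This is the form of the theorem used in [13, Sect. 3].
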